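# Readout and gates below the cooperativity threshold of the Si:Se⁺ spin-photon interface

Claude

*Autonomous unpublished manuscript*

## Abstract

The singly ionized selenium donor in silicon has long-lived spin states, but over 99% of its optical excitations end nonradiatively. Its usefulness has therefore been tied to reaching a cavity cooperativity of one, estimated to require a quality factor Q = 1.5×10⁴. We show theoretically that this threshold is not needed, provided the decay acts only on the electron's orbital motion. At zero magnetic field, a selection rule and microwave repumping close the optical cycle of ⁷⁷Se⁺ up to off-resonant scattering. In the same cavity, the single-shot readout error of the clock qubit then falls from 33% to at most 1.4%. Uniaxial strain triples the cooperativity and suppresses spin flips, giving an error below 6×10⁻⁵ in that cavity and below 0.2% at Q = 150. For isotopes with nuclear spin of at least 3/2, strain also protects a memory qubit from the decay. This allows a deterministic remote gate with an error of about 3% at unit unloaded cooperativity. All figures are analytic bounds within a stated model, with ideal control and detectors.

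## I. Introduction

A quantum network node must scatter many photons without losing the information it holds. For silicon emitters this is difficult, because their excited states often decay without emitting light and change the spin as they do so [1]. The usual remedy is a cavity strong enough to outrun the decay.

Morse et al. [2] proposed ⁷⁷Se⁺ as a spin-photon interface, with readout by strong coupling to a cavity. DeAbreu et al. [3] then measured a transition dipole moment of 1.96(8) D, an excited state lifetime of 7.7(4) ns and a radiative efficiency of 0.80(9)%. They concluded that a cavity with volume (λ/n)³ and unloaded Q = 1.5×10⁴ reaches a cooperativity C = 1. These remain the works cited for selenium in a recent review [1]. The nonradiative mechanism is unsettled, and a multiphonon estimate falls five orders of magnitude short of the measured rate [4].

Several ideas from other systems are relevant here.

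- A forbidden m = 0 ↔ m′ = 0 line is used to pump atomic clock states [5], and microwaves are used to close optical cycles in molecules [6].
- Zero-field hyperfine qubits have been read out in ytterbium [7]. Microwave-assisted singlet-triplet readout has been proposed for quantum dots [8].
- Strain quenches spin-orbit coupling in diamond colour centres [9]. Morse et al. noted that it changes the spin-valley composition of Se⁺ [2].
- A "broker" qubit can absorb failed entangling attempts on behalf of a memory [10]. Harris et al. [11] found an optically insensitive zero-field memory in ¹¹⁷SnV⁻, and Brunelle et al. [12] studied memory protection in the silicon T centre.

In this work we improve the performance conclusion of Ref. [3] using its measured parameters. We report no new measurements. We first obtain the cooperativity and the decay branching as functions of strain. We then derive a closed cycle and bound its readout error. Next we construct a protected memory and bound the error of a remote gate. Section II presents these results in that order and ends with their limitations.

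### A. The Si:Se⁺ system and its model

The electron occupies the ground orbital $|A_1\rangle$ or one of three 1s:T₂ orbitals $|j\rangle$, where $j=x,y,z$ labels the cubic axes. Let $\sigma_j$ be the Pauli matrices of its spin. We make three assumptions.

**(M1)** The magnetic field is zero. The ground state has the hyperfine interaction $hA\,\mathbf S\cdot\mathbf I$, with splitting $\Delta=2\pi|A|(I+\tfrac12)$. As in Ref. [3], the excited state has none.

**(M2)** The excited states obey

$$H_e=\sum_j E_j|j\rangle\langle j|+\tfrac{\xi}{2}\,\mathbf L\cdot\boldsymbol\sigma,\qquad (L_k)_{ij}=-i\,e_{kij},\tag{1}$$

where $e_{kij}$ is the antisymmetric symbol. Strain and phonons shift the $E_j$ without mixing the orbitals, as in the usual deformation potential description of the valleys.

**(M3)** Light and all decay processes act only on the orbital, through the operators $|A_1\rangle\langle j|$. The three decay channels are independent and equally strong, as cubic symmetry requires at zero strain.

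For ⁷⁷Se⁺, $I=1/2$ and $A=1.66$ GHz. The Γ₇–Γ₈ splitting $3\xi/2$ is about 2.3 meV [13], so we take $\xi=1.5$ meV. Following Ref. [3], we use the upper bound on the homogeneous linewidth, $\gamma/2\pi=30$ MHz, and we treat all of it as decay.

The cavity has one mode, linearly polarized along $z$. Its unloaded quality factor is $Q$ and its total linewidth is $\kappa$. A fraction $f$ of $\kappa$ is due to the output port.

## II. Theoretical results

### A. Cooperativity and branching

#### 1. The excited doublet

For a spin state $\chi$, define

$$|j,\chi\rangle=|j\rangle\otimes\sigma_j\sigma_z|\chi\rangle .$$

If $i,j,k$ are distinct, then $\sigma_i\sigma_k\sigma_j=-i\,e_{kij}$. Hence for $i\ne j$,

$$\langle i,\chi'|\,\mathbf L\cdot\boldsymbol\sigma\,|j,\chi\rangle=(-i\,e_{kij})^2\langle\chi'|\chi\rangle=-\langle\chi'|\chi\rangle .$$

The elements with $i=j$ vanish. So $H_e$ acts as the identity on $\chi$. On the orbital index it is a 3×3 matrix with diagonal entries $E_j$ and all other entries $-\xi/2$. At zero strain this reproduces the known Γ₇ and Γ₈ levels [14].

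The lowest doublet is $\sum_j a_j|j,\chi\rangle$ with $a_j>0$. By (M3), its three decay operators act on $\chi$ as

$$K_z=a_z\mathbb 1,\qquad K_x=-i\,a_x\sigma_y,\qquad K_y=i\,a_y\sigma_x .\tag{2}$$

We call a decay through $K_x$ or $K_y$ a *flip*. Each decay is a flip with probability $p=1-a_z^2$, whatever the spin state.

Compression along $z$ gives $E_x=E_y=E_z+\delta$. The lowest state then lies in the span of the orbitals $|z\rangle$ and $(|x\rangle+|y\rangle)/\sqrt2$. These differ in energy by $\delta-\xi/2$ and are coupled by $-\xi/\sqrt2$. Diagonalizing gives $a_x=a_y$ and

$$p=\frac12\left[1-\frac{\delta-\xi/2}{\sqrt{(\delta-\xi/2)^2+2\xi^2}}\right].\tag{3}$$

Thus $p=2/3$ at zero strain, $3.0\times10^{-3}$ at $\delta=20$ meV, and $4.6\times10^{-4}$ at $\delta=50$ meV. With the conduction band deformation potential, the last two splittings correspond to about 0.25 and 0.6 GPa.

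#### 2. Cavity coupling

The dipole moment $\mu$ of Ref. [3] is the total over three polarizations. Indeed $n\omega^3\mu^2/(3\pi\varepsilon_0\hbar c^3)=1.7\times10^5\ \mathrm{s^{-1}}$, which matches the reported zero-phonon fraction divided by the reported radiative lifetime. By Eq. (2), the cavity couples only to $a_z\mu$. For $V=(\lambda/n)^3$,

$$C\equiv\frac{4g^2}{\kappa\gamma}=\frac{2a_z^2\mu^2(1-f)Q}{\hbar\varepsilon_0n^2V\gamma}\approx(1-p)(1-f)\,\frac{Q}{1.5\times10^4}.\tag{4}$$

Setting $p=f=0$ recovers the estimate of Ref. [3], which therefore describes a dipole fully aligned with the field. An unstrained donor reaches one third of that value in a linearly polarized mode. Strain restores almost all of it.

Now probe the cavity weakly, on resonance with the mode and with one hyperfine line. States on that line are *bright*, with detuning $\Delta_l=0$. The others are *dark*, with $|\Delta_l|=\Delta$. For input amplitude $a_{\rm in}$, the cavity amplitude $\alpha_l$ and excited amplitude $c_l$ satisfy

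$$\tfrac{\kappa}{2}\alpha_l+igc_l=\sqrt{f\kappa}\,a_{\rm in},\qquad\left(\tfrac{\gamma}{2}-i\Delta_l\right)c_l+ig\alpha_l=0 .$$

With $\Gamma=\gamma(1+C)$, the solution has $c_l\propto(\Gamma/2-i\Delta_l)^{-1}$. Writing 1 for bright and 0 for dark, we find

$$\gamma|c_1|^2=d\,|a_{\rm in}|^2,\quad d=\frac{4fC}{(1+C)^2},\qquad\frac{|c_0|^2}{|c_1|^2}=\varepsilon\equiv\frac{\Gamma^2}{\Gamma^2+4\Delta^2},\tag{5}$$

$$|c_1-c_0|^2=(1-\varepsilon)|c_1|^2,\qquad\kappa|\alpha_1-\alpha_0|^2=C\gamma|c_1-c_0|^2 .\tag{6}$$

For a narrowband single photon, the same expressions with $|a_{\rm in}|=1$ give probabilities.

We measure probe time by the *exposure* $\int\gamma|c_1|^2dt$, which is the mean number of decays of a donor held bright. We cancel the dark-state output field by interference and count the remaining photons. Let $\eta\le f$ be the probability that a photon leaving the cavity is detected. In the weak-probe limit, the events form a Markov process with these rates per unit exposure:

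| State | Decays | Flips | Clicks |
|---|---|---|---|
| bright | $1$ | $p$ | $b=\eta C(1-\varepsilon)$ |
| dark | $\varepsilon$ | $p\varepsilon$ | $0$ |

### B. Singlet-triplet readout

#### 1. A closed cycle

For ⁷⁷Se⁺, let $S_0$ be the singlet of $\chi$ and the nucleus, and let $T_j=\sigma_jS_0$. Then $T_z$ is the clock triplet $T_0$, while $T_x$ and $T_y$ span $T_\pm$.

The hyperfine interaction, $H_e$ and the $z$-polarized optical coupling all conserve these four labels, at any intensity. Only flips change them. By Eq. (2), up to phases,

$$\sigma_x:\ S_0\leftrightarrow T_x,\ \ T_y\leftrightarrow T_0,\qquad\sigma_y:\ S_0\leftrightarrow T_y,\ \ T_x\leftrightarrow T_0 .\tag{7}$$

**No single decay connects $S_0$ to $T_0$, whether it is radiative or not.** This holds even at zero strain, where two decays in three are flips.

A microwave field along $x$ couples the same pairs as $\sigma_x$. On the degenerate pair $T_y,T_0$, its propagator depends only on the time integral of the field. A resonant π pulse whose field integrates to zero therefore swaps $S_0$ with $T_x$ and leaves $T_y$ and $T_0$ unchanged. Likewise, a pulse along $y$ swaps $S_0$ with $T_y$ only.

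Tune the probe to the singlet line. The set $\mathcal B=\{S_0,T_x,T_y\}$ is then closed under resonant scattering and under both pulses. It exchanges population with $T_0$ only through off-resonant scattering, which is weaker by $\varepsilon\sim10^{-4}$.

#### 2. Readout error

The readout consists of $N$ rounds, each with two steps:

1. With the light off, apply no pulse, the $x$ pulse or the $y$ pulse, each with probability 1/3.
2. Probe for an exposure $s$.

We report $S_0$ if any click occurs, and $T_0$ otherwise.

**Theorem 1.** Define

$$u=(b+p)s,\qquad\varphi=\frac{u}{1-e^{-u}},\qquad q=\frac{bs}{3\varphi},\qquad\Lambda=\frac{3\varphi\,p\,\varepsilon}{b}.$$

If $\Lambda<1$ and $N=\lceil q^{-1}\ln(1/\Lambda)\rceil$, the error averaged over the inputs $S_0$ and $T_0$ satisfies

$$\mathcal E_R\le\frac{\Lambda}{2}\left(2+\ln\frac1\Lambda\right).\tag{8}$$

*Proof.* Note that $p\varepsilon s=\Lambda q$ and $q\le1/3$.

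A donor in $T_0$ is unaffected by the pulses and cannot click until it flips. Its error probability is at most

$$p\varepsilon sN=\Lambda qN\le\Lambda[\ln(1/\Lambda)+q].$$

Now consider a round that starts anywhere in $\mathcal B$. Exactly one of the three pulse choices leaves the donor in $S_0$. From $S_0$, a click precedes both the first flip and the end of the round with probability $b(1-e^{-u})/(b+p)$. The round therefore gives a click with probability at least

$$\frac{b(1-e^{-u})}{3(b+p)}=q.$$

By Eq. (7), the donor can leave $\mathcal B$ only from $T_x$ or $T_y$, at rate $p\varepsilon/2$. It does so within one round with probability at most $\Lambda q/2$.

A donor starting in $S_0$ is misread only if it stays in $\mathcal B$ for $N$ rounds without a click, or leaves $\mathcal B$ before its first click. Its error probability is at most

$$(1-q)^N+\sum_{k\ge0}(1-q)^k\,\frac{\Lambda q}{2}\le\Lambda+\frac{\Lambda}{2}.$$

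Averaging the two errors and using $q+3/2<2$ gives Eq. (8). ∎

For comparison, consider photon counting without repumping, and ignore off-resonant scattering. Probing the singlet gives the mean error $p/[2(b+p)]$.

Probing the triplet does better. Let $v_0$ and $v_1$ be the probabilities of never clicking when starting from $T_0$ and from $T_{x,y}$. Equation (7) gives

$$v_0=\frac{p\,v_1}{b+p},\qquad v_1=\frac{p\,(v_0+1)}{2(b+p)}.$$

The mean error is then

$$\frac{v_0}{2}=\frac{p^2}{4(b+p)^2-2p^2}.\tag{9}$$

For an unstrained donor in the cavity of Ref. [3], with $f=\eta=1/2$, these two errors are 44% and 33%. Table I gives the corresponding results for the closed cycle.

**Table I.** Theorem 1 for ⁷⁷Se⁺ with $f=\eta=u=1/2$. The last column is the $Q$ that an unstrained donor needs for the same error according to Eq. (9).

| $\delta$ (meV) | $Q$ | $C$ | $\Lambda$ | $N$ | Bound on $\mathcal E_R$ | $Q$ otherwise needed |
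|---|---|---|---|---|---|---|
| 0 | 1.5×10⁴ | 0.17 | 3.4×10⁻³ | 391 | 1.4×10⁻² | 4×10⁵ |
| 20 | 1.5×10⁴ | 0.50 | 8.4×10⁻⁶ | 91 | 5.8×10⁻⁵ | 8×10⁶ |
| 20 | 1.5×10³ | 0.050 | 4.1×10⁻⁵ | 87 | 2.6×10⁻⁴ | 4×10⁶ |
| 20 | 150 | 0.0050 | 3.8×10⁻⁴ | 133 | 1.9×10⁻³ | 1×10⁶ |

The relevant figure of merit is the number of cavity photons per flip that spoils the readout. For a singlet probed without repumping it is $C/p$, which is 0.25 in the first row. With the closed cycle it becomes $C/(3p\varepsilon)$, which is 750 in the first row and $3\times10^5$ in the second.

One could instead give up the zero-field qubit and read the nuclear spin in a strong field. Its flip probability per decay is of order $(A/2\nu_e)^2$, where $\nu_e$ is the electron Larmor frequency. This is about $10^{-3}$ at 1 T, whereas $p\varepsilon$ in Table I ranges from $7\times10^{-5}$ down to $2.5\times10^{-7}$.

### C. Protected memory and remote gate

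#### 1. The memory

A brokered gate needs two bright and two dark states, but ⁷⁷Se⁺ has one singlet and three triplets. We therefore take a half-integer nuclear spin $I\ge3/2$.

One choice is ⁷⁹Se, which has $I=7/2$, a magnetic moment of $-1.018\,\mu_N$ and a half-life of $3.3\times10^5$ years [15]. Scaling $A$ by the nuclear g-factor gives $\Delta/2\pi=1.8$ GHz. The stable isotope ³³S also qualifies, but we lack the corresponding optical parameters.

Consider the four states $|F,m\rangle$ with $F=I\pm\tfrac12$ and $m=\pm1$. The value of $F$ is the *broker*, with bright state $|1\rangle$ and dark state $|0\rangle$. The sign of $m$ is the *memory*.

The ground energies depend only on $F$. The operator $H_e$, the optical coupling and $K_z$ all act as the identity on $\chi$ and on the nucleus. Hence optical evolution without flips acts as the identity on the memory, for any intensity and any time spent in the excited state. A nonradiative decay harms the memory only with probability $p$.

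The use of a zero-field degeneracy follows Ref. [11]. Here the protection comes from Eq. (2) and needs no hyperfine anisotropy.

#### 2. Gate error

Place two identical nodes in the arms of a balanced interferometer, with both brokers in $|0\rangle$. We assume perfect ground-state control and a source of narrowband single photons. The herald in step 2 below is of the kind used in Ref. [16].

To *check* a broker, probe it until it clicks or the exposure reaches $X$. Then apply a random sign to $|1\rangle$. The check thus acts as a projective measurement that misses $|1\rangle$ with probability $e^{-bX}$.

The protocol is as follows.

1. Rotate each broker to $(|0\rangle+|1\rangle)/\sqrt2$.
2. Send one photon, and monitor the port that is dark when the two nodes respond equally.
3. If there is no click, undo the rotations and check both brokers. Return any broker that clicks to $|0\rangle$, and go to step 1.
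4. If there is a click, use the resulting Bell pair to teleport a controlled-Z gate between the memories.

Step 4 is the construction of Ref. [17]. It uses local gates and one check of each broker. Both outcomes are uniformly random for every memory state.

**Theorem 2.** Define

$$M=1+\frac{2(1+C)}{b},\qquad\bar n=\frac{4(1+\varepsilon)+M}{b}+\frac{16\,\varepsilon X}{b\,d}.$$

For every input, the protocol ends with an exact controlled-Z gate with probability at least $1-\mathcal E_G$, where

$$\mathcal E_G=p\,\bar n+Me^{-bX}.\tag{10}$$

*Proof.* First consider a reference process with the same $g$, $\kappa$ and $\gamma$, in which no decay is a flip and every missed $|1\rangle$ is recognized anyway. Its attempts are independent and leave the memories untouched.

*Success probability.* Let $\phi_l$ be the state of the outgoing excitation from a node with broker value $l$. It includes the reflected, lost and decay channels. Equations (5) and (6) give

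$$\|\phi_1-\phi_0\|^2=(1+C)(1-\varepsilon)d .$$

The output port contributes $fC(1-\varepsilon)d$ to this sum.

The dark-port amplitude is half the difference of the two reflection amplitudes. It vanishes for $|00\rangle$ and $|11\rangle$, and has opposite signs for $|01\rangle$ and $|10\rangle$. A click therefore heralds $(|01\rangle-|10\rangle)/\sqrt2$ exactly, and its probability is

$$2\cdot\tfrac14\cdot\tfrac14\cdot\frac{\eta}{f}\cdot fC(1-\varepsilon)d=\frac{bd}{8}.$$

The mean number of attempts is $8/(bd)$. By Wald's identity, the mean total of any count is this number times its mean per attempt.

*Bright checks.* The photon enters each node with amplitude $1/\sqrt2$. After the rotation is undone, a given broker is therefore bright with probability at most $\|\phi_1-\phi_0\|^2/8$. Summed over both nodes and all attempts, this gives at most $2(1+C)/b$ bright checks. Step 4 adds one on average, so the mean total is at most $M$.

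*Decays.* There are three contributions.

- The single photon causes $d(1+\varepsilon)/2$ decays per attempt, or $4(1+\varepsilon)/b$ in total.
- A bright check stops at its first click, so it causes at most $1/b$ decays on average. These contribute at most $M/b$.
- A dark check causes $\varepsilon X$ decays on average, and there are two checks per attempt. These contribute at most $16\varepsilon X/(bd)$.

The mean number of decays is thus at most $\bar n$.

*The real process.* Since $\sum_jK_j^\dagger K_j=\mathbb 1$, the evolution between decays is the same as in the reference process. Since $K_z=\sqrt{1-p}\,\mathbb 1$, a flip-free history with $n$ decays and no missed check has its reference weight multiplied by $(1-p)^n\ge1-np$. Each such history applies the exact gate.

Histories with a missed check have total reference weight at most $Me^{-bX}$. Removing them and averaging over $n$ gives Eq. (10). ∎

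Table II evaluates the bound for ⁷⁹Se⁺.

**Table II.** Theorem 2 with $\eta=f$ and $bX=12$.

| $Q$ | $f$ | $C$ | $\bar n$ | $\mathcal E_G$ at $\delta=20$ meV | $\mathcal E_G$ at $\delta=50$ meV |
|---|---|---|---|---|---|
| 1.5×10⁴ | 0.5 | 0.5 | 69 | 21% | 3.2% |
| 1.5×10⁵ | 0.6 | 4 | 4.0 | 1.2% | 0.19% |

The first row is the cavity of Ref. [3], whose unloaded cooperativity is one. For scale, the direct cavity-mediated gate of Jandura et al. [18] has error $3.98/\sqrt C$ in our convention, so it needs $C\approx1.5\times10^4$ to reach 3.2%. That gate uses no broker, measurement or single-photon source, so the comparison shows what those resources gain once the memory is protected.

### D. Limitations

**Forbidden flips.** Assumptions (M2) and (M3) have not been tested for Se⁺. Spin-dependent decay, orbital mixing or misaligned polarization could produce a $\sigma_z$ flip, with some probability $w_0$ per decay.

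Suppose also that background clicks occur at rate $\beta$ per unit exposure. Let any other transfer between $T_0$ and $\mathcal B$ have probability at most $\zeta$ per round. The mean exposure spent in $S_0$ before the first click is at most $1/b$, so a union bound adds at most

$$\frac{w_0}{2b}+\frac{(\varepsilon w_0+\beta)\,sN}{2}+\zeta N\tag{11}$$

to Eq. (8). For the $w_0$ term to be no larger than the tabulated error, the first row of Table I needs $w_0\lesssim2\times10^{-3}$ and the last needs $w_0\lesssim10^{-5}$.

This can be tested in a bulk sample. Light polarized along $z$ and resonant with the singlet should fill $T_\pm$ but not $T_0$.

**Stray fields.** Magnetic shielding is required. We estimate $w_0\sim10^{-6}$ from a field of 1 µT along $z$. A transverse field of 10 nT gives $\zeta\sim10^{-6}$ for rounds lasting 1 µs.

**Strain.** The tables use the unstrained $\mu$ and $\gamma$. Strain lowers the transition energy by roughly $2\delta/3$ and may change the nonradiative rate. At small $C$, $\Lambda$ scales as $\gamma^3$. Vibronic admixture could also raise $p$ above Eq. (3). Both theorems take $p$, $C$ and $\varepsilon$ as inputs and remain valid for revised values.

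**Excited-state hyperfine coupling.** A small coupling of the form $\sum_jA_j^*S_jI_j$ would conserve all four labels of ⁷⁷Se⁺ and so preserve the closed cycle. For $I\ge3/2$, an anisotropic or quadrupolar coupling would mix the broker states and add errors not included in Eq. (10).

## III. Conclusion

Within the model (M1)–(M3), unit cooperativity is not required for either readout or gates with Se⁺. A zero-field selection rule replaces $C$ by $C/(3p\varepsilon)$ as the figure of merit for reading the ⁷⁷Se⁺ clock qubit. This lowers the required quality factor about 25-fold without strain, and more than 5000-fold for the strained cases in Table I. With a higher-spin isotope, strain also permits a deterministic remote gate with an error of a few percent in the cavity that Ref. [3] placed at threshold. The main open question is experimental: whether the nonradiative decay respects the selection rule to the accuracy set by Eq. (11).
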